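\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\spn}{\mathrm{span}}

\title{A Simple $\widetilde{O}(n^{1/3})$ Round Parallel Algorithm for Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of finding a basis of an $n$-element matroid in few rounds, each consisting of polynomially many independence queries. Khanna, Putterman, and Song (ICALP 2026) proved that $\widetilde O(n^{3/7})$ rounds suffice. They later reduced this to $O(n^{1/3}\log^{1/3}n)$, which matches the lower bound of Karp, Upfal, and Wigderson up to logarithmic factors. Both proofs build on a matroid decomposition from their earlier work, and the second also uses an entropy contraction inequality.

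We give a short, self-contained proof that $O(n^{1/3}\log^2 n)$ rounds suffice, and hence a new proof of the $\widetilde O(n^{3/7})$ theorem. It rests on two elementary lemmas. An application of the Cauchy--Schwarz inequality replaces the decomposition theory, and a coupling of $O(\log n)$ independent samples replaces the entropy argument.
\end{abstract}

\section{Introduction}

The adaptive complexity of a problem is the number of rounds of queries needed to solve it, when each round may contain polynomially many queries that depend only on the answers from earlier rounds. This paper concerns one of the oldest questions of this kind. A matroid $\M=(E,\I)$ on $n$ elements is hidden behind an \emph{independence oracle}, which tells us whether a given set belongs to $\I$. Karp, Upfal, and Wigderson~\cite{KUW88} raised the following question.

\begin{quote}
\emph{What is the least number of rounds in which a basis of every such matroid can be found?}
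\end{quote}

They placed the answer between $\Omega((n/\log n)^{1/3})$ and $O(\sqrt n)$. Khanna, Putterman, and Song have since lowered the upper bound three times: to $\widetilde O(n^{7/15})$~\cite{KPS25}, to $\widetilde O(n^{3/7})$~\cite{KPS26a}, and to $O(n^{1/3}\log^{1/3}n)$~\cite{KPS26b}.

\paragraph{Our Contributions.}
We give a short proof of the main theorem of~\cite{KPS26a}, in the following stronger form.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an independence oracle for any matroid on $n\ge 2$ elements, makes $\mathrm{poly}(n)$ queries per round and, with probability $1-2^{-\Omega(n)}$, outputs a basis within $O(n^{1/3}\log^2 n)$ rounds. In particular, $\widetilde O(n^{3/7})$ rounds suffice with high probability.
\end{theorem}

The exponent $1/3$ is due to~\cite{KPS26b}; our contribution is the proof. It invokes no result from the papers above. Apart from textbook facts about matroids, it needs only the Cauchy--Schwarz inequality, Markov's inequality, and the union bound.

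The parameters in the main text are chosen for simplicity. Appendix~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}, shows that the same two lemmas give $O(n^{1/3}\log^{1/3}n/(\log\log n)^{2/3})$ rounds, slightly below the bound of~\cite{KPS26b}.

\subsection{Prior Work}

All the algorithms below shrink the matroid in two ways. They \emph{contract} independent sets, and they \emph{delete} sets that are spanned by the remaining elements.

\paragraph{The $O(\sqrt n)$ Round Algorithm.}
The algorithm of~\cite{KUW88} splits the ground set into $\sqrt n$ blocks and queries every prefix of every block. Either some block can be contracted, or every block contains an element that is spanned by its predecessors and can be deleted.

\paragraph{The $\widetilde O(n^{7/15})$ and $\widetilde O(n^{3/7})$ Round Algorithms.}
The decomposition of~\cite{KPS25} repeatedly peels off a ``greedily-optimal'' set, which usually contains the first circuit formed by a random permutation. Its analysis follows the median time $\alpha(S)$ at which a peeled set $S$ becomes dependent, and uses binomial anti-concentration to show that $\alpha$ grows quadratically along peeled sets of similar size. The proof in~\cite{KPS26a} adds a subset-hitting property of the peeled sets, a trade-off between two deletion procedures, and an amortized analysis over size classes.

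\paragraph{The $O(n^{1/3}\log^{1/3}n)$ Round Algorithm.}
The closest work to ours, and the simplest earlier proof that we know, is~\cite{KPS26b}. It keeps the decomposition of~\cite{KPS25} and introduces a better deletion procedure: hold out a random $1/\log n$ fraction of a peeled set, and search the rest for independent sets that span the held-out elements. The procedure is analyzed through a theorem stating that a dense family of sets has a constant chance of staying dense under mild subsampling of the ground set. That theorem is derived from the contraction of KL-divergence under the up operator, a tool from the theory of entropic independence.

\subsection{Our New Proof}

We maintain a set $X$ of active elements and a rate $p$ such that a random sample of $X$ at rate $p$ is usually independent. The aim is to raise $\sqrt p$ from $0$ to $1/2$ in about $n^{1/3}$ equal steps, and then contract a sample. Call an element \emph{heavy} if, with at least inverse polynomial probability, a sample at the next rate has an independent prefix that spans it. There are two ways to make progress.

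\begin{enumerate}
\item \textbf{Few heavy elements.} If there are at most about $n^{2/3}$ of them, we set them aside and move to the next rate (Lemma~\ref{lem:peel}). The reason is that a sample of so small a set hardly notices the change of rate.
\item \textbf{Many heavy elements.} Otherwise, one round suffices to delete $\widetilde\Omega(n^{2/3})$ elements (Lemma~\ref{lem:trial}). The reason is that a sample at a constant rate is the intersection of $O(\log n)$ independent samples, each of which omits only an $O(1/\log n)$ fraction of the elements.
\end{enumerate}

Each case occurs $\widetilde O(n^{1/3})$ times before the matroid shrinks by a constant factor. Since the rates follow a fixed schedule, we need no greedily-optimal sets, $\alpha$-values, size classes, or probability estimates.

\paragraph{Origins of the Ideas.}
Prefix queries come from~\cite{KUW88}. Peeling, and the insight that binomial fluctuations force progress, come from~\cite{KPS25}; Lemma~\ref{lem:peel} is a one-step counterpart of their growth theorem, proved by the standard $\chi^2$ change of measure. Algorithm~\ref{alg:trial} is the hold-out procedure of~\cite{KPS26b}, adapted to independent sampling, and Lemma~\ref{lem:trial} takes the place of their density theorem. Our coupling is the complementary form of the classical multi-round exposure argument for monotone properties~\cite{BT87}. The property we need is not monotone, and we handle this with a leave-one-out symmetry argument.

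\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:peel} and~\ref{sec:delete} prove the two lemmas, and Section~\ref{sec:alg} combines them to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $R+x$ for $R\cup\{x\}$ and $R-x$ for $R\setminus\{x\}$.

\begin{definition}[Matroids]
A \emph{matroid} $\M=(E,\I)$ consists of a finite set $E$ and a nonempty family $\I$ of \emph{independent} subsets, closed under taking subsets, with the \emph{exchange property}: if $A,B\in\I$ and $|A|<|B|$, then $A+x\in\I$ for some $x\in B\setminus A$. All other sets are \emph{dependent}. A \emph{basis} is a maximal independent set. The \emph{rank} of a set is the size of its largest independent subset, and $\spn(A)$ consists of the elements whose addition to $A$ does not increase its rank.
\end{definition}

We use two standard operations (see~\cite{Oxl11}). Call $D\subseteq E$ \emph{redundant} if $D\subseteq\spn(E\setminus D)$. If we \emph{delete} a redundant set, every basis of what remains is a basis of $\M$. If we \emph{contract} a set $R\in\I$, we obtain the matroid on $E\setminus R$ in which $T$ is independent when $T\cup R\in\I$; adding $R$ to any of its bases gives a basis of $\M$. In both cases a query to the smaller matroid costs one query to $\M$.

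\begin{definition}[Samples]
For $X\subseteq E$, a \emph{sample of $X$ at rate $q$}, written $X_q$, includes each element of $X$ independently with probability $q$. Let
\[
f(X,q)=\Pr[X_q\in\I].
\]
Note that $f(S,q)\ge f(X,q)$ whenever $S\subseteq X$.
\end{definition}

\begin{definition}[Certificates]
Fix a linear order on $E$. A \emph{prefix} of a set is a possibly empty initial segment of it in this order. A set $R$ \emph{certifies} $x$ if $R-x$ has an independent prefix $P$ such that $P+x$ is dependent. Let
\[
w_x(X,q)=\Pr[X_q\text{ certifies }x].
\]
\end{definition}

Whether $R$ certifies $x$ depends only on $R-x$, and can be decided with at most $2|E|$ non-adaptive queries. If it does, then $x\in\spn(R-x)$.

\begin{claim}\label{clm:cert}
If $R$ is dependent and $R\cap S$ is independent, then $R$ certifies some $x\in R\setminus S$.
\end{claim}

\begin{proof}
Let $P$ be the shortest dependent prefix of $R$. Dropping its last element leaves an independent set of size $|P|-1$. By the exchange property, the independent set $P\cap S$ therefore extends to an independent set of the form $P-x$, where $x\in P\setminus S$. This set is a prefix of $R-x$, and adding $x$ makes it dependent.
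\end{proof}

\section{Raising the Sampling Rate by Peeling}\label{sec:peel}

Our first lemma says that if all elements outside $S$ are rarely certified, then removing $S$ lets us increase the square root of the rate by about $1/\sqrt{|S|}$.

\begin{lemma}\label{lem:peel}
Let $S\subseteq X\subseteq E$ and $0\le p<q\le 1/2$. If $f(X,p)\ge 9/10$, then
\[
1-f(X\setminus S,q)\;\le\;\frac54\,\exp\!\Big(8|S|(\sqrt q-\sqrt p)^2\Big)\sum_{x\in X\setminus S}w_x(X,q).
\]
\end{lemma}

\begin{proof}
Let $R=X_q$. The events $R\cap S\in\I$ and $R\setminus S\notin\I$ involve disjoint sets of coin flips. When both occur, $R$ certifies an element of $X\setminus S$ by Claim~\ref{clm:cert}. Hence
\begin{equation}\label{eq:split}
f(S,q)\,\big(1-f(X\setminus S,q)\big)\le\sum_{x\in X\setminus S}w_x(X,q).
\end{equation}
It remains to bound $f(S,q)$ from below. Let $\mu_p$ and $\mu_q$ be the distributions of $S_p$ and $S_q$. By Cauchy--Schwarz,
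\[
f(S,p)^2=\Big(\sum_{A\subseteq S,\,A\in\I}\mu_p(A)\Big)^2
\le f(S,q)\sum_{A\subseteq S}\frac{\mu_p(A)^2}{\mu_q(A)}
=f(S,q)\left(1+\frac{(q-p)^2}{q(1-q)}\right)^{|S|}.
\]
Since $q-p\le 2\sqrt q\,(\sqrt q-\sqrt p)$ and $1-q\ge 1/2$, the last fraction is at most $8(\sqrt q-\sqrt p)^2$. Also $f(S,p)^2\ge f(X,p)^2\ge 4/5$. Thus $f(S,q)\ge\frac45\exp(-8|S|(\sqrt q-\sqrt p)^2)$, and the lemma follows from~\eqref{eq:split}.
\end{proof}

\section{Finding Redundant Elements}\label{sec:delete}

We next show that an element which is occasionally certified has a good chance of being deleted. Fix an integer $k\ge1$ and a real number $0<\eps<1$, and let $N=k2^k$. Given $X$ and $q$, call $x\in X$ \emph{heavy} if $w_x(X,q)\ge 2^{1-k}$.

\medskip
\begin{algorithm}[H]
\caption{Trial$(X,q)$}\label{alg:trial}
Draw a sample $Y$ of $X$ at rate $1-\eps$.\\
Independently draw $N$ samples $R_1,\dots,R_N$ of $Y$, each at rate $q/(1-\eps)$.\\
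\Return{the set of all $x\in X\setminus Y$ that are certified by some $R_j$.}
\end{algorithm}

\begin{lemma}\label{lem:trial}
Let $0<q\le(1-\eps)^k$. Algorithm~\ref{alg:trial} uses one round of at most $2N|E|^2$ queries, and its output is always redundant. Each heavy element belongs to the output with probability at least $\eps/2$.
\end{lemma}

\begin{proof}
The samples are drawn without consulting the oracle, so all queries fit in one round. The output is disjoint from $Y$ and contained in $\spn(Y)$, so it is redundant.

Fix a heavy element $x$. Say that the trial \emph{finds} $x$ if some $R_j$ certifies $x$, whether or not $x\in Y$, and let $a$ be the probability of this event. The event depends only on the coin flips of elements other than $x$. Hence $x$ is output with probability exactly $\eps a$, and it suffices to show that $a\ge1/2$.

For the analysis only, consider $k$ independent trials, with sets $Y^1,\dots,Y^k$, and a further independent sample $Z$ of $X$ at rate $q/(1-\eps)^k\le1$. Then
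\[
R=Z\cap Y^1\cap\dots\cap Y^k
\]
is distributed as $X_q$. For each $t\in\{1,\dots,k\}$, the set $Z\cap\bigcap_{u\ne t}Y^u$ is a sample of $X$ at rate $q/(1-\eps)$ that is independent of trial $t$. So, conditioned on $Y^t$, the set $R$ and the $N$ samples of trial $t$ are $N+1$ i.i.d.\ sets. By symmetry, the probability that $R$ is the only one of them that certifies $x$ is at most $1/(N+1)$.

If $R$ certifies $x$, then either this last event occurs for some $t$, or all $k$ trials find $x$. Therefore
\[
2^{1-k}\le w_x(X,q)\le\frac{k}{N+1}+a^k\le 2^{-k}+a^k,
\]
which gives $a\ge1/2$.
\end{proof}

\section{An Algorithm with $\widetilde O(n^{1/3})$ Round Complexity}\label{sec:alg}

We now combine the two lemmas into a procedure that shrinks the matroid by a constant factor.

\subsection{One Phase of the Algorithm}

Let $m\ge1$ be the number of elements at the start of the phase, and set
\[
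k=\lceil\log_2(100m^2)\rceil,\qquad \eps=\frac1k,\qquad L=2k^2,\qquad K=\lceil m^{1/3}\rceil,\qquad q_i=\Big(\frac{i}{2K}\Big)^2\quad(0\le i\le K).
\]
We have $q_i\le1/4\le(1-\eps)^k$, so both lemmas apply at these rates.

\medskip
\begin{algorithm}[H]
\caption{Phase$(\M=(E,\I))$}\label{alg:phase}
$X\gets E$ and $i\gets1$.\\
\While{$i\le K$}{
  Run $L$ independent copies of Trial$(X,q_i)$ in parallel.\\
  Let $S$ be the union of their outputs, and let $D$ be a largest output.\\
  \eIf{$|S|>m/(2K)$}{
    Delete $D$ from $\M$ and from $X$.
  }{
    $X\gets X\setminus S$ and $i\gets i+1$. \tcp{$S$ is set aside, but stays in $\M$}
  }
}
Draw a sample $R$ of $X$ at rate $q_K$, and contract it if it is independent.
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:phase}
Algorithm~\ref{alg:phase} uses $O(Kk^2)$ rounds of $\mathrm{poly}(m)$ queries. It deletes only redundant sets and contracts only an independent set. With probability at least $1/25$, at most $15m/16$ elements remain at the end.
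\end{lemma}

\begin{proof}
\emph{Rounds.} By Lemma~\ref{lem:trial}, each iteration takes one round of $\mathrm{poly}(m)$ queries, and each $D$ is redundant. Exactly $K$ iterations set $S$ aside. Every other iteration deletes $|D|\ge|S|/L>m/(2KL)$ elements, so there are at most $\min\{2KL,m\}$ of those. In particular, the number of iterations is both $O(Kk^2)$ and at most $2m$.

\emph{The invariant.} Conditioned on the past, a given heavy element is missing from $S$ with probability at most
\[
(1-\eps/2)^L\le\exp(-k)\le\frac1{100m^2},
\]
again by Lemma~\ref{lem:trial}. By a union bound over elements and iterations, with probability at least $49/50$ the set $S$ contains all heavy elements in every iteration. Assume this happens. We claim that
\begin{equation}\label{eq:inv}
f(X,q_{i-1})\ge 9/10
\end{equation}
holds initially and after every iteration. It holds initially because $q_0=0$, and a deletion preserves it because $X$ only shrinks. When $S$ is set aside, we have $|S|\le m/(2K)\le K^2/2$ and $\sqrt{q_i}-\sqrt{q_{i-1}}=1/(2K)$, and no element of $X\setminus S$ is heavy. Lemma~\ref{lem:peel} then gives
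\[
1-f(X\setminus S,q_i)\le\frac54\cdot\exp(1)\cdot m\,2^{1-k}<\frac1{10},
\]
which is~\eqref{eq:inv} for the new values of $X$ and $i$.

\emph{Progress.} When the loop ends, $R$ is drawn at rate $q_K=1/4$, and by~\eqref{eq:inv} it is independent with probability at least $9/10$. Markov's inequality, applied to $|X\setminus R|$, shows that $|R|<|X|/8$ with probability at most $6/7$. So with overall probability at least $\frac{49}{50}\big(\frac9{10}-\frac67\big)>\frac1{25}$, we contract at least $|X|/8$ elements. At most $K\cdot m/(2K)=m/2$ elements were set aside, so at least $m/2$ elements were either deleted or remain in $X$. Hence at least $m/16$ elements are deleted or contracted.
\end{proof}

\paragraph{Completing the Proof of the Main Theorem.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In one \emph{step}, run $n$ independent copies of Algorithm~\ref{alg:phase} in parallel, each on its own copy of the current matroid, and keep the outcome with the fewest remaining elements. Repeat until no elements remain, and output the union of the sets contracted in the outcomes that were kept. By Lemma~\ref{lem:phase}, this union is a basis and every round has $\mathrm{poly}(n)$ queries.

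A step fails to shrink the ground set to at most $15/16$ of its size with probability at most $(24/25)^n$. So with probability $1-2^{-\Omega(n)}$, every step succeeds and there are $O(\log n)$ steps. The total number of rounds is then
\[
\sum_{j\ge0}O\Big(\big((15/16)^j\,n\big)^{1/3}\log^2n\Big)=O(n^{1/3}\log^2n).\qedhere
\]
\end{proof}

\appendix

\section{Sharpening the Logarithmic Factor}\label{sec:sharp}

This appendix shows that the simplification does not force a weaker bound than that of~\cite{KPS26b}. The only additional tool is the Chernoff bound: a binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $\exp(-\mu/8)$.

\begin{theorem}
Theorem~\ref{thm:main} holds with $O\big(n^{1/3}\log^{1/3}n/(\log\log n)^{2/3}\big)$ rounds.
\end{theorem}

\begin{proof}
Assume that $n$ is large. Once fewer than $n^{1/4}$ elements remain, we finish greedily, one element per round. For $n^{1/4}\le m\le n$, we run Algorithm~\ref{alg:phase} with
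\[
k=\lceil4\log_2n\rceil,\qquad\eps=\frac{\ln k}{4k},\qquad L=n,\qquad K=\big\lceil(\eps m/k)^{1/3}\big\rceil,\qquad q_i=\eps\Big(\frac{i}{4K}\Big)^2,
\]
and with two changes. First, $S$ is now the set of elements that lie in at least $\eps L/4$ of the outputs. Second, the phase halts immediately after its $K$th deletion. Both lemmas still apply, since $q_i\le\eps\le k^{-1/2}=\exp(-2\eps k)\le(1-\eps)^k$.

\emph{Rounds.} A phase now uses at most $2K$ rounds of $\mathrm{poly}(n)$ queries. By averaging, $|D|\ge\eps|S|/4$, so each deletion removes more than $\eps m/(8K)$ elements. A phase that halts early has therefore removed more than $\eps m/8$ elements.

\emph{The invariant.} By Lemma~\ref{lem:trial} and the Chernoff bound, a heavy element is missing from $S$ with probability at most $\exp(-\eps n/16)$. So with probability $1-o(1)$, no heavy element is missed during the phase. When $S$ is set aside, $|S|\le m/(2K)\le kK^2/(2\eps)$ and $(\sqrt{q_i}-\sqrt{q_{i-1}})^2=\eps/(16K^2)$. Lemma~\ref{lem:peel} gives
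\[
1-f(X\setminus S,q_i)\le\frac54\exp(k/4)\,n\,2^{1-k}\le\frac52\,n\,2^{-k/2}<\frac1{10},
\]
so~\eqref{eq:inv} is maintained as before.

\emph{Progress.} Suppose that the phase does not halt early. At most $m/2$ elements were set aside, so either at least $m/4$ were deleted or $|X|\ge m/4$ at the end. In the latter case $R$, which is drawn at rate $\eps/16$, has at least $\eps m/128$ elements with probability $1-o(1)$, and is independent with probability at least $9/10$. Overall, a phase removes at least $\eps m/128$ elements with probability at least $1/2$.

We run $n$ copies per step, as in the proof of Theorem~\ref{thm:main}. With probability $1-2^{-\Omega(n)}$, each of the $O(\eps^{-1}\log n)$ steps shrinks the ground set to at most $1-\eps/128$ of its size. Since $\eps m/k\ge1$, we have $K\le2(\eps m/k)^{1/3}$. The total number of rounds is therefore at most
\[
n^{1/4}+\sum_{j\ge0}4\Big(\frac{\eps\,(1-\eps/128)^j\,n}{k}\Big)^{1/3}
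=O\bigg(\Big(\frac{n}{\eps^2k}\Big)^{1/3}\bigg)
=O\bigg(\frac{n^{1/3}\log^{1/3}n}{(\log\log n)^{2/3}}\bigg).\qedhere
\]
\end{proof}

\end{document}
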